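\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsubsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\newcommand{\on}{\operatorname}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\Av}{\on{Av}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\WF}{\on{WF}}
\newcommand{\Hecke}{\on{Hecke}}
\newcommand{\supp}{\on{supp}}
\newcommand{\Shv}{\mathsf{Shv}}
\newcommand{\Sph}{\mathsf{Sph}}
\newcommand{\fg}{\mf g}
\newcommand{\fk}{\mf k}
\newcommand{\fm}{\mf m}
\newcommand{\fL}{\mf L}
\newcommand{\bO}{\mathbb O}
\newcommand{\bA}{\mathbb A}
\newcommand{\vph}{\varphi}

\title{Temperedness of automorphic sheaves at ramified points and in other sheaf theories}
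\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\ae rgeman and Raskin showed that temperedness of a $D$-module on $\Bun_G$ does not depend on the point of the curve used to define it. We prove this for arbitrary level structure and for all points, including the wildly ramified ones. In fact, the whole local wave-front set is independent of the point. By a separate, short argument, we show that the kernel of any constructible spherical Hecke functor is the same at all unramified points. This second result also holds for \'etale sheaves in any characteristic and for modular coefficients, with no condition on singular support.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the main theorems}

\subsubsection{}

Fix an algebraically closed field $k$, a smooth connected projective curve $X$, and a connected reductive group $G$. Let $\Delta\subset X$ be any effective divisor, and let $\Bun_{G,\Delta}$ be the stack of $G$-bundles trivialized along $\Delta$. We call the points of $\Delta$ \emph{ramified}.

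When $\on{char}k=0$ and $\Delta=0$, Arinkin and Gaitsgory \cite[\S 12]{AG} use the derived Satake equivalence at a point $x$ to single out the \emph{tempered} objects of $D(\Bun_G)$. The objects right orthogonal to these are called \emph{anti-tempered}. The main theorem of \cite{FR1} says that these notions do not depend on $x$. We extend it in two directions.

\subsubsection{Ramified points}

An object $\mc G$ is anti-tempered at $x$ exactly when the categorical representation of the loop group at $x$ generated by $\mc G$ has no Whittaker model. This condition makes sense at ramified points too. So does a finer invariant of that representation, its \emph{wave-front set} $\WF_x(\mc G)$, a closed union of orbits in the nilpotent cone $\mc N\subset\fg$. The definitions are in \S\ref{ss:pairs}.

\begin{thm}\label{t:ram}
Suppose $\on{char}k=0$, and let $\mc G$ be any object of $D(\Bun_{G,\Delta})$.
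\begin{enumerate}[(1)]
\item The set $\WF_x(\mc G)$ is the same for all $x\in X(k)$, ramified or not.
\item The object $\mc G$ is anti-tempered at $x$ if and only if $\WF_x(\mc G)\neq\mc N$.
\end{enumerate}
In particular, all points of $X$ define the same anti-tempered subcategory, and hence the same tempered subcategory (its left orthogonal).
\end{thm}

\subsubsection{Other sheaf theories}

Let $\Shv$ denote any one of the following:
\begin{itemize}
\item all $D$-modules, when $\on{char}k=0$;
\item ind-constructible \'etale sheaves with coefficients in an algebraic extension of $\mathbb Q_\ell$ or of $\mathbb F_\ell$, where $\ell\neq\on{char}k$;
\item ind-constructible sheaves for algebraic stratifications, with coefficients in any field, when $k=\mathbb C$.
\end{itemize}
Let $\Sph^c$ be the monoidal category of bounded constructible (resp.\ coherent) complexes on the affine Grassmannian $\Gr$ that are equivariant for the arc group and have finite-dimensional support. Given $x\notin\Delta$ and a coordinate at $x$, an object $\mc F\in\Sph^c$ defines a Hecke functor $\mc F_x\star-$.

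\begin{thm}\label{t:ker}
For every $\mc F\in\Sph^c$, the subcategory $\on{Ker}(\mc F_x\star-)\subset\Shv(\Bun_{G,\Delta})$ is independent of the point $x\notin\Delta$ and of the coordinate.
\end{thm}

When the coefficients have characteristic zero, derived Satake \cite{BF}, \cite{AG} assigns to each object of $\Sph^c$ a support in $\check\fg^*$. Let $Z$ be a closed union of nilpotent orbits there. Write $\Shv(\Bun_{G,\Delta})^{x,Z}$ for the subcategory generated under colimits by the images of the functors $\mc F_x\star-$ with $\mc F$ supported in $Z$. For $Z=\{0\}$, this is the tempered subcategory.

\begin{cor}\label{c:filt}
For every $Z$, the subcategory $\Shv(\Bun_{G,\Delta})^{x,Z}$ is independent of $x\notin\Delta$.
\end{cor}

\begin{rem}
The proof of Theorem \ref{t:ram} uses non-holonomic $D$-modules. We do not prove its analogue at ramified points in positive characteristic or with modular coefficients.
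\end{rem}

\subsection{Relation to earlier work}

\subsubsection{}

The proof in \cite{FR1} rests on Gaitsgory's spectral action for unramified $D$-modules. In that setting, Corollary \ref{c:filt} can now also be read off from the geometric Langlands equivalence \cite{GLC}. A variant for sheaves with nilpotent singular support is sketched in \cite[\S 1.3]{FR1}. The case of arbitrary $\ell$-adic sheaves is left open in the introduction of \cite{FR2}, and Corollary \ref{c:filt} settles it. Neither of our proofs uses a spectral action.

\subsubsection{}

The closest work with ramification that we know is Taylor's \cite{Ta}. It treats nilpotent Betti sheaves with tame level and integer coefficients. Extending \cite{FR2}, Taylor describes anti-temperedness at unramified points by a condition on singular support that does not depend on the point. He also proves one implication at tame points: a sheaf killed by Whittaker averaging at all unramified points is killed by it at the tame ones. For $D$-modules, Theorem \ref{t:ram} gives both implications, at any depth and for every nilpotent orbit.

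Our wave-front set imitates the $p$-adic one \cite{MW}. For a categorical version in the case of finite-dimensional groups, see \cite{DF}.

\subsection{Outline of the argument}

\subsubsection{}

Hecke functors are locally acyclic over the curve. We deduce that the unit map $\mc M\to\mc F_x^\vee\star\mc F_x\star\mc M$ has the same kernel on perverse cohomology for all $x$. The triangle identities then give Theorem \ref{t:ker}. Local acyclicity is used in a related way in \cite{Ga} and \cite{FR2}, and Xue \cite{Xu} uses the triangle identities to move along the curve.

\subsubsection{}

The reason for Theorem \ref{t:ram} is that a global Higgs field has the same generic Jordan type on every punctured disc. Higgs fields enter through the $p$-support of a coherent $D$-module \cite{BB}, \cite{Ko}, \cite{Bi}. Unlike singular support, the $p$-support remembers additive characters.

The difficulty is that a counterexample need not be coherent, and that Hecke correspondences at a ramified point are not proper. We first make the counterexample equivariant for a subgroup of Yu's type \cite{Yu}. This step adapts the exhaustion arguments of Kim and Fintzen (see \cite{Fi}). Its categorical form begins with Yang \cite{Ya}, a fuller theory has been announced by Dhillon, Varshavsky and Yang, and we claim no originality for it. For such equivariant objects, $!$- and $*$-convolution agree. As in \cite{BBM} and \cite{R1}, this yields exactness, which lets us pass to a coherent submodule.

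\section{Preliminary material}

All functors are derived, and $H^i$ refers to the perverse $t$-structure (resp.\ the usual one on $D$-modules).

\subsection{Hecke functors}\label{ss:hecke}

\subsubsection{}

The category $\Sph^c$ is rigid, because it is generated under cones and shifts by the perverse Satake category. So $\mc F_x\star-$ has a right adjoint $\mc F^\vee_x\star-$ with $\mc F^\vee\in\Sph^c$. The right orthogonal of $\Shv(\Bun_{G,\Delta})^{x,Z}$ is an intersection of kernels of such adjoints. Hence Corollary \ref{c:filt} follows from Theorem \ref{t:ker}.

\subsubsection{}

Let $U\subset X\setminus\Delta$ be open and let $t:U\to\bA^1$ be \'etale. The coordinates $t-t(u)$ trivialize the local Hecke stack over $U$. We obtain a functor:
\[
\Hecke_{\mc F}:\Shv(\Bun_{G,\Delta})\to\Shv(\Bun_{G,\Delta}\times U)
\]
that is natural in $\mc F\in\Sph^c$ and has $!$-fiber $\mc F_u\star-$ at $u\in U$. For the unit object $\delta$, it is $-\boxtimes\omega_U$.

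\subsection{Whittaker models and wave-front sets}\label{ss:pairs}

For the rest of this section, $\on{char}k=0$. Extensions $k'/k$ are always algebraically closed.

\subsubsection{}

Choose a rational function $t$ that is a uniformizer at $x$. Put $O=k[[t]]$, $F=k((t))$ and $\fL=\fg((t))$. We identify $\fL$ with its dual by $\on{Res}\,(a,b)\,dt/t$, for a non-degenerate invariant form on $\fg$. Fix a Borel subgroup $B=TN$.

Let $\mc Y$ classify $G$-bundles trivialized on the formal disc at $x$ and along $\Delta\setminus x$. The loop group $G(F)$ acts on $D(\mc Y)$, the colimit of the categories $D(\Gamma\backslash\mc Y)$ over congruence subgroups $\Gamma$; see \cite{Be1}. We regard objects of $D(\Bun_{G,\Delta})$ as objects of $D(\mc Y)$ by pullback.

A \emph{pair} $(H,\psi)$ consists of a subgroup $H$, lying between a congruence subgroup and the pro-unipotent radical of some Iwahori subgroup, and a character $\psi:H\to\mathbb G_a$. We do not distinguish $\psi$ from its differential. The \emph{coset} of the pair is:
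\[
C(H,\psi)=\{\vph\in\fL:\ \vph|_{\mf h}=\psi\}.
\]
Let $\Av^{H,\psi}$ denote $*$-averaging onto the $(H,e^\psi)$-equivariant objects. We say the pair \emph{occurs} in $\mc G$ if $\Av^{H,\psi}(g\,\mc G_{k'})\neq0$ for some $k'$ and some $g\in G(k'((t)))$.

A family of $D$-modules is zero if its $!$-fibers at all geometric points are zero. So for a $D$-module $\mc F$ on $G(F)$ supported on a closed subset $S$:
\begin{equation}\label{eq:fibers}
\Av^{H,\psi}(g\,\mc G)=0\text{ for all geometric points $g$ of $S$}\quad\Longrightarrow\quad\Av^{H,\psi}(\mc F\star\mc G)=0.
\end{equation}
In particular, the objects in which a given pair does not occur form a subrepresentation of $D(\mc Y)$.

\subsubsection{}

Let $f$ be a sum of non-zero vectors in the negative simple root spaces. For $n\geq1$, let $H_n\subset G(O)$ be the preimage of $N(O/t^n)$, with the character $\psi_n$ given by $t^{1-n}f$. Then:
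\begin{equation}\label{eq:whit}
C(H_n,\psi_n)=t^{1-n}(f+\mf b[[t]])+t\fg[[t]].
\end{equation}
A \emph{Whittaker pair} is a $G_{\on{ad}}(F)$-conjugate of some $(H_n,\psi_n)$. By \cite[\S 2]{R1}, the Whittaker model of a representation is generated by fully faithful images of its invariants for these pairs. Using $G_{\on{ad}}(F)$ accounts for all choices of Whittaker datum.

A point $\nu\in X_*(T)\otimes\mathbb R$ defines a grading of $\fL$ in which $t^n\fg_\alpha$ has degree $n+\alpha(\nu)$. We write $\fL_\nu(d)$ for the graded pieces and $\fL_{\nu,\geq d}$, $\fL_{\nu,>d}$ for their completed sums, often omitting $\nu$. A \emph{nilpotent pair} is a pair $(\exp\fL_{\nu,\geq r},e)$, where $\nu$ and $r>0$ are rational and $e\in\fL_\nu(-r)$ is nilpotent. Its \emph{type} is the orbit of $e|_{t=1}\in\mc N$.

\begin{defin}\label{d:at}
An object $\mc G$ is \emph{anti-tempered at $x$} if no Whittaker pair occurs in it. The set $\WF_x(\mc G)$ is the closure of the union of the types of the nilpotent pairs that occur in it.
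\end{defin}

\begin{lem}
If $x\notin\Delta$, this notion of anti-temperedness agrees with the one defined by derived Satake.
\end{lem}

\begin{proof}
By \cite[Theorem 1.4.8]{Be2} (see also \cite{FR2}), the objects anti-tempered in the Satake sense are those killed by averaging for the single pair $\Ad_{t^{-\check\rho}}(H_1,\psi_1)$. This gives one implication.

Conversely, such an object satisfies $\mc G=\mc A\star\mc G$, where the anti-tempered projector $\mc A$ is infinitely connective. For a Whittaker pair, $\Av^{H,\psi}(g\,\mc G)=\mc F\star\mc A\star\mc G$, where $\mc F=\Av^{H,\psi}(\delta_g)\in D(\Gr)^{H,\psi}$ is holonomic with bounded support. Thus $\mc F\star\mc A$ is infinitely connective. But $D(\Gr)^{H,\psi}$ is a direct sum of copies of the category of complexes of vector spaces, by \cite{FGV} and \cite[\S 2]{R1} applied to $G_{\on{ad}}$. So $\mc F\star\mc A=0$.
\end{proof}

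\subsection{Intermediate results}

Theorem \ref{t:ram} follows from one global and one local statement.

\subsubsection{Transfer between points}

Let $x\neq z$. By a \emph{Higgs field} over $k'$, we mean a rational section $\vph$ of $\fg_{E}\otimes\Omega^1$, where $E$ is a $G$-bundle on $X_{k'}$ trivialized on the formal discs at $x$ and $z$. Write $\vph_x\,dt/t$ and $\vph_z\,dt/t$ for its two expansions.

\begin{thm}\label{t:transfer}
Let $(H,\psi)$ be a pair at $x$, and let $\mc P$ be a set of pairs at $z$. Suppose that for every $k'$ and every Higgs field over $k'$ with $\vph_x\in C(H,\psi)$, some $G(k'((t)))$-conjugate of $\vph_z$ lies in the coset of a member of $\mc P$.

If $(H,\psi)$ occurs in $\mc G\in D(\Bun_{G,\Delta})$, then so does some member of $\mc P$.
\end{thm}

We prove this in \S\ref{s:transfer}.

\subsubsection{Induced orbits}

Let $\vph=s+n$ be the Jordan decomposition of an element of $\fg$ over an algebraically closed field containing $k$. Let $M=Z_G(s)$, and let $P$ be a parabolic with Levi $M$ and nilradical $\mf u$. Define $\bO(\vph)$ to be the dense orbit in $G\cdot(\overline{Mn}+\mf u)$. By \cite{LS}, it does not depend on $P$ and has the same dimension as $G\vph$. In particular, it is regular exactly when $\vph$ is. It is unchanged by field extension, conjugation and scaling. So $\bO(\vph_x)=\bO(\vph_z)$ for every Higgs field.

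\begin{lem}\label{l:local}
Let $\vph\in\fg(k'((t)))$.
\begin{enumerate}[(a)]
\item If $\vph$ lies in the coset of a nilpotent pair, the type of that pair lies in $\overline{\bO(\vph)}$.
\item Some conjugate of $\vph$ lies in the coset of a nilpotent pair of type $\bO(\vph)$ defined over $k$.
\item The element $\vph$ is regular if and only if some conjugate lies in the coset of a Whittaker pair defined over $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $F'=k'((t))$ and $\bO=\bO(\vph)$. Over $F'$, every homogeneous space of a connected linear group has a point, and $H^1(F',Q)=H^1(F',\pi_0Q)$ for every linear group $Q$ \cite[III.2]{Se}.

(a) The set $G\cdot(\on{Lie}Z(M)+\overline{Mn}+\mf u)$ is closed, conical and defined over $k$. It contains $\vph$ and meets $\mc N$ in $\overline\bO$. If $\vph\in e+\fL_{\nu,>-r}$, then $t^r\Ad(t^\nu)\vph$ specializes to $e|_{t=1}$ at $t=0$.

(b) Choose an $\mf{sl}_2$-triple $(e,h,e^-)$ over $k$ with $e\in\bO$. Let $Q$ be its centralizer, let $\Sigma=e+\fg^{e^-}$ be the Slodowy slice, and put $Z=Z_G(\vph)^\circ$. We claim that, over $\overline{F'}$, the set $\{g:\Ad_g\vph\in\Sigma\}$ is a single $(Q,Z)$-double coset. This is a variant of a theorem of Katsylo \cite{Ka}.

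Consider the smooth family:
\[
\mc X=G\times^P(\bA^1\times M/Z\times\mf u)\to\bA^1
\]
of relative dimension $\dim\bO$, mapping to $\fg$ by $(g,a,m,u)\mapsto\Ad_g(as+\Ad_mn+u)$. As $G\times\Sigma\to\fg$ is smooth, $\mc X_\Sigma=\mc X\times_\fg\Sigma$ is \'etale over $\bA^1$.

Replacing $M/Z$ by the normalization of $\overline{Mn}$ in $M/Z$ makes $\mc X$ proper over $\bA^1\times\fg$. The added points map to orbits of dimension less than $\dim\bO$, and these miss $\Sigma$. So $\mc X_\Sigma\to\bA^1\times\Sigma$ is proper. Its image is stable under the usual contracting action of $\mathbb G_m$, with weight $2$ on $\bA^1$. The fiber of the image over $0$ is $\overline\bO\cap\Sigma=\{e\}$, so the image is finite over $\bA^1$.

Therefore $\mc X_\Sigma\to\bA^1$ is finite \'etale, and its fibers over $0$ and $1$ are isomorphic $Q$-sets. The preimage of $\bO$ in the irreducible variety $\mc X_0$ is one $G$-orbit, so $Q$ is transitive on the fiber over $0$. Since $\mc X_1=G/Z$, the claim follows.

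Thus the conjugates of our triple whose slice contains $\vph$ form a homogeneous space for $Z$, and one of them is defined over $F'$. The $G(F')$-classes of rational conjugates of the triple are classified by conjugacy classes in $\pi_0Q$. Represent the relevant class by an element of finite order, and conjugate over $k$ so that this element lies in $T$ and $h\in\mf t$. The corresponding rational triple is then $\Ad(t^{-\nu_0})(e,h,e^-)$ for some rational $\nu_0$, and its slice contains a conjugate of $\vph$.

Put $\nu=\nu_0-rh/2$. The element $\Ad(t^{-\nu_0})e$ has $\nu$-degree $-r$. As $h$ has non-positive weights on $\fg^{e^-}$, the degrees of the remaining terms of $\vph$ are bounded below independently of $r>0$. So any large $r$ gives the required pair.

(c) After multiplication by $t^{n-1}$, elements of \eqref{eq:whit} are regular modulo $t$, so they are regular. Conversely, let $\vph$ be regular and $n$ large. By Kostant's theorem, $t^{n-1}\vph$ is geometrically conjugate to an element of $f+\mf b[[t]]$. Regular centralizers in $G_{\on{ad}}$ are connected, so the conjugating element can be taken in $G_{\on{ad}}(F')$. Finally, each element of this group is the product of some $t^\mu$ and the image of an element of $G(F')$.
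\end{proof}

\subsubsection{Deduction of Theorem \ref{t:ram}}

Suppose a nilpotent pair of type $\bO$ occurs at $x$. Let $\mc P$ consist of the nilpotent pairs at $z$ whose type has $\bO$ in its closure. Parts (a) and (b) of the lemma verify the hypothesis of Theorem \ref{t:transfer}. So $\WF_x(\mc G)\subset\WF_z(\mc G)$, and (1) follows by symmetry.

Now consider the Whittaker pairs and the nilpotent pairs of regular type. By the lemma, the cosets in either family consist of regular elements and meet every regular conjugacy class. Applying Theorem \ref{t:transfer} in both directions, a Whittaker pair occurs at $x$ if and only if $\WF_z(\mc G)=\mc N$. Together with (1), this gives (2).

\section{Proof of Theorem \ref{t:ker}}

\subsection{Setup}

Let $x\neq y$ be unramified points with coordinates. For fixed $\mc F$, only finite jets of the coordinates matter. So we may assume that both come from a function $t:U\to\bA^1$ as in \S\ref{ss:hecke}, with $x,y\in U$. It suffices to show that $\mc F_x\star\mc G=0$ implies $\mc F_y\star\mc G=0$.

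\subsection{Step 1: constancy of a kernel}

\subsubsection{}

Let $Y$ be a smooth variety. Call a constructible complex on $Y\times U$ \emph{acyclic over $U$} if its vanishing cycles at each closed point of $U$ are zero. For a coherent complex of $D$-modules, require instead that its cohomology be coherent over $D_Y\boxtimes\mc O_U$.

This property passes to cohomology objects and their subquotients, because vanishing cycles are $t$-exact and $D_Y\boxtimes\mc O_U$ is Noetherian. Moreover, $i_u^![1]$ is $t$-exact on such complexes, where $i_u$ is the inclusion of $Y\times u$. For constructible sheaves, this is the exactness of nearby cycles. For a $D$-module, the $\mc O_U$-torsion at $u$ has the form $\mc M\boxtimes\delta_u$ and is finitely generated over $D_Y\boxtimes\mc O_U$, so it is zero.

\begin{prop}\label{p:const}
Let $\delta\to\mc B$ be a morphism in $\Sph^c$, and let $\mc M\in\Shv(\Bun_{G,\Delta})$. For each $i$, the kernel of:
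\[
H^i(\mc M)\to H^i(\mc B_u\star\mc M)
\]
is independent of $u\in U(k)$.
\end{prop}

\begin{proof}
We work over a smooth affine chart $Y$ of $\Bun_{G,\Delta}$. Then only the restriction of $\mc M$ to a quasi-compact open substack matters. There, $\mc M$ is a filtered colimit of constructible (resp.\ coherent) complexes; see \cite[Appendix F]{AGKRRV} and \cite{DG}. So we may assume it is such a complex.

Now $\Hecke_{\mc B}(\mc M)$ is acyclic over $U$. Indeed, it is the pushforward, along a proper map over $U$, of a complex that is smooth-locally an external product $\mc M\boxtimes\mc B\boxtimes\omega_U$. Consider the map:
\[
H^i(\mc M)\boxtimes\omega_U[-1]\to H^{i-1}\Hecke_{\mc B}(\mc M).
\]
As $U$ is connected, each subobject of the source is $\mc K\boxtimes\omega_U[-1]$ for some $\mc K\subset H^i(\mc M)$. This is \cite[4.2.6.2]{BBD}; for $D$-modules, it holds because $\mc O_U$ is simple with endomorphism ring $k$. Write the kernel in this form and apply the exact functor $i_u^![1]$. The kernel in the proposition is then $\mc K$, for every $u$.
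\end{proof}

\subsection{Step 2: the triangle identities}

Suppose $\mc F_x\star\mc G=0$. Take $\mc B=\mc F^\vee\star\mc F$ with its unit map, and put $\mc M=\mc B_y\star\mc G$.

Hecke functors at distinct points commute, so $\mc B_x\star\mc M=0$. Thus at $u=x$, the kernel in Proposition \ref{p:const} is all of $H^i(\mc M)$. At $u=y$ it is zero, because $\mc M\to\mc B_y\star\mc M$ is split injective by a triangle identity. So $H^i(\mc M)=0$ for all $i$.

It follows that $\mc M=0$: on a chart, maps out of a compact object have bounded cohomological amplitude. By the other triangle identity, $\mc F_y\star\mc G$ is a retract of $\mc F_y\star\mc M$, so it vanishes. This proves Theorem \ref{t:ker}.

\section{Proof of Theorem \ref{t:transfer}}\label{s:transfer}

\subsection{Setup}

\subsubsection{}

Suppose that $(H,\psi)$ occurs in $\mc G$ but no member of $\mc P$ does. We extend $k$ whenever convenient. From now on, $G(F)$ and $\fL$ refer to $z$. The space $\mc Y$ has full level at $z$, and its level at $x$ is an open normal subgroup of $H$ on which $\psi$ vanishes.

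Let $\mc C\subset D(\mc Y)$ consist of the objects that are $(H,\psi)$-equivariant at $x$ and in which no member of $\mc P$ occurs. It is stable under colimits and under convolution with $D$-modules on $G(F)$. It is non-zero, since the actions at $x$ and $z$ commute.

In Steps 1 and 2, we find a non-zero object of $\mc C$ that is locally coherent and weakly equivariant for an Iwahori subgroup. In Step 3, we show that no such object exists.

\subsubsection{}\label{sss:extend}

Subgroups of $G(F)$ below are connected, and we often specify them by their Lie algebras. We use the following remark repeatedly.

Let $(A',\xi)$ be a pair, and let $A\subset A'$ be an open subgroup containing the commutators. (\emph{Open} means containing a congruence subgroup.) If $\mc C^{A,\xi}\neq0$, then $\mc C^{A',\xi'}\neq0$ for some character $\xi'$ that agrees with $\xi$ on $A$, defined over an extension of $k$. Indeed, the averages $\Av^{A',\xi'}$ of an object are the fibers of a Fourier transform, along $A'/A$, of its family of translates.

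\subsection{Step 1: types}

\subsubsection{}

We need three facts about a graded reductive Lie algebra \cite{Vi}. The Jordan components of a homogeneous element are homogeneous of the same degree. A homogeneous semisimple element has a closed orbit under the degree zero group. A homogeneous nilpotent element is contracted to $0$ by a cocharacter of that group. These facts apply to $\fL$, and to the centralizers below, on setting $t=1$.

A \emph{datum} $(\nu,s,\theta)$ consists of $\nu\in X_*(T)\otimes\mathbb R$, a real number $s\geq0$, and a finite sum $\theta=\sum_{r>s}\theta_r$ of commuting semisimple elements $\theta_r\in\fL_\nu(-r)$.

Let $\fm\subset\fL$ be the centralizer of all the $\theta_r$, and let $\fm^r$ be the centralizer of the $\theta_{r'}$ with $r'\geq r$. Let $\fL^r$ be the image of $\on{ad}\theta_r$ on the centralizer of the $\theta_{r'}$ with $r'>r$. We have graded orthogonal decompositions and inclusions:
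\begin{equation}\label{eq:brackets}
\begin{gathered}
\fL=\fm\oplus\bigoplus_r\fL^r,\qquad \fm^r=\fm\oplus\bigoplus_{r'<r}\fL^{r'},\\
[\fm^r,\fL^r]\subset\fL^r,\qquad[\fL^r,\fL^r]\subset\fm^r\oplus\fL^r.
\end{gathered}
\end{equation}
The form $\omega(u,v)=\theta([u,v])$ is block diagonal for the first decomposition, and is zero on $\fm$. Its restriction to $\fL^r(a)\times\fL^r(b)$ is zero if $a+b>r$ and perfect if $a+b=r$. Define:
\[
\fk=\fk(\nu,s,\theta)=\fm_{>s}\oplus\bigoplus_r\fL^r_{>r/2},\qquad W=\bigoplus_r\fL^r(r/2),\qquad\mf l=\fm(0).
\]
Then $(K,\theta)$ is a pair, $W$ is symplectic, and $L$ is reductive and fixes $\theta$. We say that the datum \emph{occurs} if $\mc C^{K,\theta}\neq0$, after extending $k$ if necessary.

\subsubsection{}

Consider the indices $(r,a)$ where $\theta_r\neq0$, and $a$ is either $0$ or a degree of $\fL^r$ in $(0,r/2)$. Order them by decreasing $r$ and then by increasing $a$, and number them $i=0,\dots,m-1$. Put:
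\begin{align*}
\mf j_i&=\fm^r_{\geq0}\oplus\fL^r_{\geq a}\oplus\bigoplus_{r'>r}\fL^{r'}_{\geq r'/2},\\
\mf a_i&=\fm^r_{\geq r}\oplus\fL^r_{\geq r-a}\oplus\bigoplus_{r'>r}\fL^{r'}_{>r'/2}.
\end{align*}
Also put $\mf j_m=\mf l\oplus W\oplus\fk$. The group $J_0$ is the parahoric with Lie algebra $\fL_{\geq0}$.

\begin{lem}\label{l:chain}
The group $A_i$ is contained in $K$ and is normal in $J_i$. The $J_i$-orbit of $\theta$ in $\on{Hom}(A_i,\mathbb G_a)$ is closed, and the stabilizer has identity component $J_{i+1}$. If $a>0$, the orbit consists of all characters that agree with $\theta$ on $A_{i-1}$.
\end{lem}

\begin{proof}
Comparing degrees in \eqref{eq:brackets} shows that $\mf j_i$ is a subalgebra and that $\mf a_i\subset\fk$ is an ideal in it. By the description of $\omega$, the orthogonal of $\mf a_i$ in $\mf j_i$ is obtained by deleting $\fL^r(a)$. So it equals $\mf j_{i+1}$.

If $a=0$, the orbit is a translate of the orbit of $\theta_r$ under the degree zero group of $\fm^r\oplus\fL^r$. This is closed, as $\theta_r$ is semisimple.

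If $a>0$ and $u\in\fL^r(a)$, then $\Ad(\exp u)\theta-\theta-[u,\theta_r]$ lies in $(\fm^r\oplus\fL^r)_{>a-r}$, so it vanishes on $\mf a_i$. Hence the orbit is $\theta+\fL^r(a-r)$, and $\fL^r(a-r)$ is the dual of $\mf a_i/\mf a_{i-1}$.
\end{proof}

\subsubsection{}

We now descend to $s=0$.

\begin{prop}
Some datum with $s=0$ occurs.
\end{prop}

\begin{proof}
\emph{Choice of a minimal datum.} The datum $(0,s,0)$ occurs for large $s$. Choose an occurring datum with $\dim_F\fm$ minimal. After conjugating by the Levi of $J_0$, we may assume that $T$ contains a maximal torus $T_0$ of $L$. Put $\mathbf A=\nu+X_*(T_0)\otimes\mathbb R$. When $\nu$ moves in $\mathbf A$, the $\theta_r$ keep their degrees and $T_0$ remains a maximal torus of $L$.

Let $\Pi\subset\mathbf A\times[0,s]$ be the set of $(\nu',s')$ for which some datum $(\nu',s',\theta')$ occurs, with $\theta'$ obtained from $\theta$ by adding terms $\theta_r$, $s'<r\leq s$, that are central in $\fm$. The algebra $\fk$ is defined by strict inequalities, so it can only grow under a small change of $(\nu',s')$. Restricting characters then shows that $\Pi$ is closed. Conjugation by the elements $t^\mu$ shows that $\Pi$ is stable under $X_*(T_0)$. So $s'$ attains a minimum on $\Pi$. Replace our datum by one attaining it, and suppose that $s>0$.

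\emph{The next term.} Put $\fk'=\fm(s)\oplus\fk$. By \eqref{eq:brackets}, all commutators of $\fk'\oplus W$ lie in $\fk$. The radical of $\omega$ on $\fk'\oplus W$ is $\fk'$. By \S\ref{sss:extend}, we have $\mc C^{K',\theta+\beta}\neq0$ for some $\beta\in\fm(-s)$.

Let $\beta=\theta_s+e$ be the Jordan decomposition. Some cocharacter $\lambda$ of $L$ fixes $\theta_s$ and contracts $e$. After conjugating by $L$, it lies in $X_*(T_0)$. Put $\theta'=\theta+\theta_s$ and $\nu'=\nu+\epsilon\lambda$, with $\epsilon>0$ small. Then $e$ vanishes on:
\[
\fk''=\fm_{\nu',\geq s}\oplus\bigoplus_{r>s}\fL^r_{\nu,>r/2}\subset\fk'.
\]
Hence $\mc C^{K'',\theta'}\neq0$.

\emph{Moving to $\nu'$.} Let $W_+\subset W$ be the sum of the positive weight spaces of $\lambda$. It is isotropic, so $\theta'$ is a character of:
\[
\fk'''=\fk''\oplus W_+=\fm_{\nu',\geq s}\oplus\bigoplus_{r>s}\fL^r_{\nu',>r/2}.
\]
For $u\in W$, conjugation by $\exp u$ changes this character by $\pm\omega(u,-)$. So all extensions of $\theta'$ from $\fk''$ to $\fk'''$ are conjugate, and \S\ref{sss:extend} gives $\mc C^{K''',\theta'}\neq0$.

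Take $s'$ slightly smaller than $s$. If $\theta_s$ is central in $\fm$, then $\fk'''=\fk(\nu',s',\theta')$, contradicting the minimality of $s$. Otherwise, $\fk'''$ is the algebra $\mf a_i$ with index $(s,0)$ for the datum $(\nu',s',\theta')$, and the last $\mf a_i$ is $\fk(\nu',s',\theta')$. By \S\ref{sss:extend} and the last assertion of Lemma \ref{l:chain}, this datum occurs. That contradicts the minimality of $\dim_F\fm$.
\end{proof}

\subsubsection{}

Fix an occurring datum with $s=0$. Choose a Borel subgroup $B_L=T_LN_L$ of $L$ and a $B_L$-stable Lagrangian $\Lambda\subset W$. Put:
\[
\mf j^+=\mf n_L\oplus\Lambda\oplus\fk,\qquad\mf j=\mf t_L\oplus\mf j^+.
\]

\begin{lem}\label{l:springer}
After extending $k$, there is a character $\chi$ of $\mf j$, equal to $\theta$ on $\mf j^+$, such that $\mc C$ contains a non-zero $(J,\chi)$-equivariant object.
\end{lem}

\begin{proof}
We work in $J_m$ modulo a small open normal subgroup. Let $\Theta$ be the pushforward of $e^\theta$ along the conjugation map $J_m\times^JJ^+\to J_m$. It is supported on unipotent elements, so we may move it to $\mf j_m$ by the logarithm. Up to shift and sign, its Fourier transform is the pushforward of the constant $D$-module along:
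\[
\mu:J_m\times^J\big(\theta+(\mf j^+)^\perp\big)\to\theta+\fk^\perp\simeq\mf l^*\times W^*.
\]
The group $J_m$ acts transitively on $W^*$. Over $0\in W^*$, the map $\mu$ is the Grothendieck--Springer map $L\times^{B_L}\mf n_L^\perp\to\mf l^*$. So $\mu$ is proper, surjective and generically finite, and the constant $D$-module is a summand of the pushforward.

Thus the $D$-module $e^\theta$ on $K$ is, up to shift, a summand of $\Theta$. Hence $\Theta\star-$ is non-zero on $\mc C^{K,\theta}$. This functor is an integral over $J_m/J$ of conjugates of $\Av^{J^+,\theta}$, so $\mc C^{J^+,\theta}\neq0$.

Finally, the averages of a non-zero object over $T_L$, against characters of $\mf t_L$, are the fibers of the Mellin transform of its family of translates. One of them is non-zero over an extension of $k$.
\end{proof}

\subsection{Step 2: a coherent object}

\subsubsection{}

Let $\mc S$ be $(J,\chi)$-equivariant on $\mc Y$. Let $\mc F$ be an oppositely twisted $D$-module on $G(F)/J$ with finite-dimensional support. Their convolution $\mc F\star\mc S$ is the $*$-pushforward of $\mc F\,\widetilde\boxtimes\,\mc S$ along the action map:
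\[
\on{act}:G(F)\times^J\mc Y\simeq G(F)/J\times\mc Y\to\mc Y.
\]
Everything here descends to the quotient by a small congruence subgroup. We omit it from the notation, and normalize $\widetilde\boxtimes$ to be $t$-exact.

\begin{lem}\label{l:clean}
The object $\on{act}_!(\mc F\,\widetilde\boxtimes\,\mc S)$ is defined and agrees with $\mc F\star\mc S$.
\end{lem}

\begin{proof}
Extend our chain by $\mf j_{m+1}=\mf b_L\oplus W\oplus\fk$, $\mf a_{m+1}=\Lambda\oplus\fk$ and $J_{m+2}=J$. The group $A_{m+1}$ is normal in $J_{m+1}$. The orbit of $\theta|_{A_{m+1}}$ is the closed set $\theta+\Lambda^*$, with stabilizer $J$.

Factor $\on{act}$ through the spaces $G(F)\times^{J_i}\mc Y$. The maps with fibers $G(F)/J_0$ and $J_m/J_{m+1}$ are proper on the supports. Consider any other step:
\[
q:G(F)\times^{J_{i+1}}\mc Y\to G(F)\times^{J_i}\mc Y.
\]
The object to be pushed forward is $(A_i,\theta)$-equivariant along $\mc Y$, because $\mc S$ is and $J_{i+1}$ normalizes this pair.

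After smooth base change to $G(F)\times\mc Y$, the map $q$ is the projection along $J_i/J_{i+1}$. Over $\gamma\in J_i/J_{i+1}$, our object is equivariant against $\gamma\theta$. Let $V$ be the abelianization of $A_i$. The map $J_i/J_{i+1}\to V^*$, $\gamma\mapsto\gamma\theta$, is finite by Lemma \ref{l:chain} or the first paragraph.

After pushing forward along it, the object is smooth-locally of the form $e^{\langle\xi,v\rangle}\otimes\mc M$ on $V^*\times V\times Y$, with $\mc M$ pulled back from $V^*\times Y$. Its pushforward along $V^*$ is the Fourier transform of $\mc M$, whose $!$- and $*$-versions agree.
\end{proof}

\subsubsection{}

We use the following form of Artin vanishing \cite[\S 3]{R2}: for an affine morphism, $!$-pushforward is left $t$-exact on coherent $D$-modules, holonomic or not.

\begin{prop}\label{p:serre}
Let $\mc G'\in\mc C$ be $(J,\chi)$-equivariant. Every equivariant subquotient $\mc S$ of any $H^i(\mc G')$ lies in $\mc C$.
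\end{prop}

\begin{proof}
Equivariance at $x$ passes to subquotients. Fix $(H',\psi')\in\mc P$. We prove that $\Av^{H',\psi'}(g\,\mc S_{k'})=0$ for all such $\mc S$, all $k'$ and all $g$, by induction on the dimension of the orbit $H'gJ/J$.

Let $j$ be the inclusion of this orbit in $G(F)/J$. The average of $\delta_g$ is either zero or a shift of $j_*\mc L$, with $\mc L$ a rank one twisted connection. So we must show that $j_*\mc L\star\mc S=0$.

The orbit is affine, so $j_*\mc L\star-$ is right $t$-exact. By Lemma \ref{l:clean}, the functor $j_!\mc L\star-$ is a $!$-pushforward along the orbit. It is therefore left $t$-exact, first on locally coherent modules and then, by filtered colimits, on all modules.

The cone of $j_!\mc L\to j_*\mc L$ is $(H',\psi')$-equivariant and is supported on orbits of smaller dimension. By induction and \eqref{eq:fibers}, convolution with it kills every $\mc S$ as in the statement. So $j_*\mc L\star-$ sends all these objects to the heart. As it has finite amplitude, we obtain:
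\[
j_*\mc L\star H^i(\mc G')=H^i(j_*\mc L\star\mc G')=0.
\]
It is exact on subquotients of $H^i(\mc G')$, so it kills them too.
\end{proof}

\subsubsection{}\label{sss:E}

Take $\mc G'\neq0$ as in Lemma \ref{l:springer}. Some $H^i(\mc G')$ has a non-zero locally coherent submodule $\mc S$: choose one on a quasi-compact open of $J\backslash\mc Y$, and extend it along a countable exhaustion. By Proposition \ref{p:serre}, $\mc S\in\mc C$.

The pro-solvable group $J$ lies in an Iwahori subgroup $I$, and $I/J$ is affine. Let $\mc D$ be its sheaf of twisted differential operators, and put:
\[
\mc E=\mc D\star\mc S\in\mc C.
\]
This object is weakly $I$-equivariant, because $\mc D$ is. It is locally coherent, because by Lemma \ref{l:clean} it is a $!$-pushforward of a locally coherent object, and $!$-pushforwards preserve compactness. It is non-zero, because $\mc D$ generates all twisted $D$-modules on $I/J$, including $\delta_1$.

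\subsection{Step 3: reduction modulo $p$}

\subsubsection{}

A finite amount of finite type data over $k$ has a model over a finitely generated subring $R\subset k$. A statement holds \emph{for almost all $\sigma$} if it holds for all homomorphisms $\sigma:R\to\overline{\mathbb F}_p$ once $R$ is large enough.

In characteristic $p$, the crystalline differential operators on a smooth variety $Y$ are finite over their center, the functions on the Frobenius twist of $T^*Y$. A vector field $v$ corresponds to the central element $v^p-v^{[p]}$. So a coherent complex $\mc M$ of $D$-modules over $k$ has a closed \emph{$p$-support} $\supp_\sigma\mc M\subset T^*Y_\sigma$; see \cite{BB} and \cite{Bi}. Here we identify points with their images under Frobenius.

The $p$-support commutes with smooth pullback, so it is defined on smooth stacks of finite type. For almost all $\sigma$, it has the following properties; the first two use generic freeness.
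\begin{itemize}
\item It is non-empty if $\mc M\neq0$.
\item It is the union of the $p$-supports of the $H^i(\mc M)$.
\item For a module, it contains the $p$-support of any given quotient.
\item It is stable under any given group for which $\mc M$ is weakly equivariant.
\end{itemize}

Covectors on the finite level quotients of $\mc Y$ are Higgs fields with bounded poles. The moment maps at $x$ and $z$ are given by $\vph_x$ and $\vph_z$.

\subsubsection{}

After conjugating, we may assume that $I$ is the standard Iwahori subgroup and contains all the groups in $\mc P$. We may also enlarge $\mc P$ to be stable under the normalizer of $I$. For $(H',\psi')\in\mc P$ and a sequence $P_1,\dots,P_l$ of minimal parahorics strictly containing $I$, define:
\begin{equation}\label{eq:omega}
\Omega=\{\vph:\ \vph_z\in\Ad(IP_1\cdots P_l)\,C(H',\psi')\}.
\end{equation}
The set on the right has bounded poles and is stable under translation by a lattice. Modulo that lattice, it is the image of a scheme of finite type. So $\Omega$ is constructible in the cotangent bundle of each finite type piece of $\mc Y$, and it has reductions $\Omega_\sigma$ given by the same formula.

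\begin{lem}\label{l:supp}
Let $\mc M\in\mc C$ be of finite level, locally coherent and weakly $I$-equivariant. Over any given quasi-compact open, $\supp_\sigma\mc M$ is disjoint from $\Omega_\sigma$ for almost all $\sigma$.
\end{lem}

\begin{proof}
We use induction on $l$, for all $\mc M$ at once.

\emph{The case $l=0$.} The $p$-support is $I$-stable, so it suffices to show that it misses the locus $\vph_z\in C(H',\psi')$. Let $A$ be the quotient of $H'$ by a small open normal subgroup. Smooth-locally, our space is $A\times Y$ with $Y$ affine. By weak equivariance:
\[
\mc M=D_A\otimes_{U(\mf a)}\mc M_0
\]
for a perfect complex $\mc M_0$ over $U(\mf a)\otimes D_Y$. The equation $\Av^{H',\psi'}\mc M=0$ says that $(\mc O(A)\otimes k_{\psi'})\otimes_{U(\mf a)}\mc M_0=0$. The de Rham complex of the unipotent group $A$ is a finite resolution of the trivial $\mf a$-module by sums of copies of $\mc O(A)$. Therefore:
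\[
k_{\psi'}\otimes_{U(\mf a)}\mc M_0=0.
\]
This is the vanishing of a \emph{perfect} complex over $D_Y$, so it persists for almost all $\sigma$.

In characteristic $p$, the quotient of $U(\mf a)$ by the elements $v^p-v^{[p]}-\psi'(v)^p$ is finite-dimensional. Since $A$ is unipotent, its only simple module is the character $\psi'$. So its tensor product with $\mc M_{0,\sigma}$ vanishes too. By Nakayama's lemma, the $p$-support misses the fiber of the moment map over $\psi'$.

\emph{The inductive step.} Enlarge the open set so that it is $P_1$-stable. View $\mc M$ as a complex of modules for an Atiyah algebroid on $I\backslash\mc Y$. Let $\pi:I\backslash\mc Y\to P_1\backslash\mc Y$ be the projection, a $\mathbb P^1$-bundle. Choose a character $\lambda$ of $I$ giving a $\pi$-ample line bundle. Put $\mc M'=\pi_*(\mc M\otimes\lambda^n)$, using the quasi-coherent pushforward. This is a weakly $P_1$-equivariant complex of $D$-modules.

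A \v Cech cover of $P_1/I$ presents $\mc M'$ as a finite limit of convolutions of $\mc M$, so $\mc M'\in\mc C$. Apply Serre's finiteness and vanishing theorems to the associated graded modules of good filtrations on the $H^i(\mc M)$. They show that $\mc M'$ is locally coherent. They also show that, for $n$ large, the counit maps $H^i(\mc M')\to H^i(\mc M)$ are surjective over our open set.

Thus $\supp_\sigma\mc M'$ is $P_1$-stable and contains $\supp_\sigma\mc M$. We conclude by the inductive hypothesis for $\mc M'$ and $P_2,\dots,P_l$.
\end{proof}

\subsubsection{}

Let $\mc E$ be as in \S\ref{sss:E}. Choose a quasi-compact open $\mc U$, at a finite level, on which $\mc E\neq0$. Let $\mc Z\subset T^*\mc U$ be the closed locus where $\vph_x\in C(H,\psi)$.

By equivariance at $x$, the complex $\mc E$ is smooth-locally an external product with $e^\psi$. The $p$-curvature of $e^\psi$ along an invariant vector field $v$ is $\psi(v)^p$. So $\supp_\sigma(\mc E|_{\mc U})\subset\mc Z_\sigma$ for almost all $\sigma$.

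The loop group is generated by the minimal parahorics and the normalizer of $I$. So the hypothesis of Theorem \ref{t:transfer} says that the sets \eqref{eq:omega} cover all geometric points of $\mc Z$. The constructible topology is quasi-compact, so finitely many of them cover $\mc Z$. Their reductions then cover $\mc Z_\sigma$ for almost all $\sigma$.

By Lemma \ref{l:supp}, $\supp_\sigma(\mc E|_{\mc U})$ is empty for almost all $\sigma$. This contradicts $\mc E|_{\mc U}\neq0$. Theorem \ref{t:transfer} follows, and with it Theorem \ref{t:ram}.

\end{document}
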